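\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,fullpage,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{notation}[theorem]{Notation}
\newenvironment{proof}[1][Proof]{\par\addvspace{2mm}\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\vspace{4mm}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bo}{{\mathfrak O}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fn}{{\mathfrak n}}

\begin{document}
\title{A Quadratic Lower Bound for the Complexity of Self-Dual Normal Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F/E$ be a cyclic extension of fields of odd prime degree $\ell$. The complexity $C(\alpha)$ of a normal basis generator $\alpha$ is the number of non-zero entries in its multiplication table, and lies between $2\ell-1$ and $\ell^2$. Self-dual normal bases always exist for $F/E$. We prove that self-dual normal bases of subquadratic complexity do not always exist: for a set of primes $q$ of positive density, every self-dual normal basis of $\F_{q^\ell}/\F_q$ has complexity at least $\ell^2/33$. More generally, for these $q$, every normal basis generator $\alpha$ and its dual $\alpha^*$ satisfy $32\,C(\alpha)+C(\alpha^*)\geq\ell^2$.

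Now let $E$ be any field whose characteristic is zero or large in terms of $\ell$. We show that, outside finitely many extensions of $E$, this inequality can fail only for bases arising from Kummer theory. In particular, the quadratic bound holds for ramified extensions of local fields of large residue characteristic.
\end{abstract}

\section{Introduction}

Let $F/E$ be a cyclic extension of fields of degree $n$ and let $\sigma$ generate its Galois group. For $\alpha\in F$ we write $\alpha_a=\sigma^a(\alpha)$, and we call $\alpha$ a normal basis generator if the $\alpha_a$ form a basis of $F$ over $E$. The dual basis is then generated by the element $\alpha^*$ with $Tr_{F/E}(\alpha_a\alpha^*)=\delta_{a,0}$, and $\alpha$ is self-dual if $\alpha=\alpha^*$. The complexity $C(\alpha)$ is the number of non-zero entries in the matrix of multiplication by $\alpha$ in the basis $(\alpha_a)$. Over a finite field it governs the size of the Massey--Omura multiplier. Trivially $C(\alpha)\leq n^2$, and a family of bases is said to have low complexity if its complexity is subquadratic in $n$, see \cite{GT}.

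Self-dual normal bases exist whenever $n$ is odd, by work of Lempel and Weinberger \cite{LW} for finite fields and of Bayer-Fluckiger and Lenstra \cite{BL} in general. In \cite{Pickett}, Pickett uses resolvends to construct them over finite and local fields. Arnault, Pickett and Vinatier \cite{APV} compute the least complexity of such bases in small degrees, and conclude by asking for a direct construction of those of low complexity. It is natural to ask first whether they always exist.

The known constructions of low complexity normal bases for $\F_{q^n}/\F_q$ all need an arithmetic relation between $q$ and $n$. Gauss periods \cite{ABV} need a suitable small prime congruent to $1$ modulo $n$. The bases of complexity at most $3n-2$ of Blake, Gao and Mullin \cite{BGM}, which go back to Sidel'nikov \cite{Sid}, need $n$ to divide $q-1$ or to equal the characteristic. In the other direction, Mullin, Onyszchuk, Vanstone and Wilson \cite{MOVW} prove that $C(\alpha)\geq 2n-1$, and Gao and Lenstra \cite{GL} determine the cases of equality. Computations over $\F_2$ in \cite{MMPT} suggest that the least complexity is not always linear in $n$, but we know of no superlinear lower bound in the literature, even for self-dual bases.

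In this paper we prove a lower bound of the largest possible order. \emph{For every odd prime $\ell$ there is a set of primes $q$ of positive density such that every normal basis generator $\alpha$ of $\F_{q^\ell}/\F_q$ satisfies
\begin{equation}\label{main}
32\,C(\alpha)+C(\alpha^*)\geq\ell^2 .
\end{equation}
In particular, every self-dual normal basis of this extension has complexity at least $\ell^2/33$} (Theorem \ref{finite_theorem}). Thus no construction can give self-dual normal bases of low complexity for all extensions of odd degree. We deduce this from a result over arbitrary fields of zero or large characteristic (Theorem \ref{field_theorem}): outside finitely many extensions, a basis violating (\ref{main}) belongs to one of finitely many Kummer families and is not self-dual.

We should point out two limitations. The characteristic has to be large in terms of $\ell$, so we prove nothing about $\F_2$. Also, (\ref{main}) does not exclude a normal basis of complexity $o(\ell^2)$ whose dual has complexity $(1-o(1))\ell^2$, and we have not been able to rule these out.

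Our method is to regard the resolvends of the bases violating (\ref{main}) as points of an algebraic variety. A component of positive dimension must degenerate at some valuation. Reducing the limiting multiplication table modulo $\ell$, as in the usual proofs of Chebotarev's theorem on roots of unity (see \cite{Tao}), we obtain a graded algebra with a derivation. In Section \ref{key} we analyse this algebra and show that only one kind of degeneration can occur. In Section \ref{sparse} we show that one such degeneration forces the whole component to be a Kummer family. Sections \ref{finite} and \ref{local} contain the applications to finite and local fields.

\section{Key Results}\label{key}

Let $\ell$ be an odd prime and let $G=\langle x\rangle$ be cyclic of order $\ell$. We write elements of the group algebras of $G$, $G^2$ and $G^3$ as polynomials in $x$, $y$, $z$, and we let $\|T\|$ be the number of non-zero coefficients of $T$. For a field $k$ and $r\in k[G]^\times$ we define
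\[T_r(x,y)=\frac{r(x)r(y)}{r(xy)}\in k[G^2]^\times .\]

\begin{lemma}\label{resolvend_lemma}
Let $F/E$ be cyclic of degree $\ell$, let $\alpha$ be a normal basis generator and let $r=\sum_a\alpha_ax^a$ be its resolvend. Then $r\in F[G]^\times$, $C(\alpha)=\|T_r\|$ and $C(\alpha^*)=\|T_r^{-1}\|$. If $\alpha$ is self-dual, then $r(x)r(x^{-1})=1$.
\end{lemma}

\begin{proof}
If $r^*$ is the resolvend of $\alpha^*$, then $r(x)r^*(x^{-1})=\sum_aTr_{F/E}(\alpha_a\alpha^*)x^a=1$. By Galois equivariance we may write $\alpha_a\alpha_b=\sum_ct_{a-c,b-c}\,\alpha_c$, and $C(\alpha)$ is the number of non-zero $t_{a,b}$. These equations say that $T_r=\sum t_{a,b}x^ay^b$. Finally, $T_{r^*}(x,y)=T_r(x^{-1},y^{-1})^{-1}$.
\end{proof}

\begin{notation}
We call $r\in k[G]^\times$ sparse if $r(1)=1$ and $32\|T_r\|+\|T_r^{-1}\|<\ell^2$.
\end{notation}

Both $T=T_r$ and $T'=T_r^{-1}$ satisfy the identities
\begin{equation}\label{cocycle}
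T(x,y)=T(y,x),\qquad T(x,y)T(xy,z)=T(y,z)T(x,yz),
\end{equation}
and they are linked by
\begin{equation}\label{link}
T(xy,z)T'(x,yz)=T'(x,y)T(y,z).
\end{equation}
These identities persist when $T$ and $T'$ are multiplied by independent scalars.

\subsection{Degenerate Tables in Characteristic $\ell$}

In this subsection $k$ has characteristic $\ell$. With $X=x-1$, $Y=y-1$ and $Z=z-1$ we have $k[G^3]=k[X,Y,Z]/(X^\ell,Y^\ell,Z^\ell)$. We call $T\in k[G^2]$ a \emph{degenerate table} if it is non-zero, satisfies (\ref{cocycle}), and has $T(1,y)=0$.

Let $H(X,Y)$ be the non-zero homogeneous part of lowest degree of such a $T$. Let $d$ be its degree and put $s=d-\ell+1$. Then $H$ is symmetric and
\begin{equation}\label{Hcocycle}
H(X,Y)H(X+Y,Z)=H(Y,Z)H(X,Y+Z)\quad\text{in }k[G^3].
\end{equation}
Let $X^\rho Y^\mu$ be the monomial of $H$ with the smallest exponent of $X$, so that $1\leq\rho\leq\mu\leq\ell-1$ and $\rho+\mu=d$.

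\begin{lemma}\label{weight_lemma}
We have $s\geq1$ and $\|T\|\geq(\rho+1)(\mu+1)\geq(s+1)\ell$.
\end{lemma}

\begin{proof}
The coefficient of $X^\rho$ in (\ref{Hcocycle}) gives $Y^\mu H(Y,Z)=(Y+Z)^\mu H(Y,Z)$. By symmetry, $Y^\mu H(Y,Z)=Z^\mu H(Y,Z)$. The right side is divisible by $Z^{\mu+1}$, whereas if $d<\ell$ the left side contains the monomial $Y^dZ^\mu$. Hence $d\geq\ell$.

The bound on $\|T\|$ is the standard one for Reed--Muller codes, and we include the argument. Write $T=\sum t_{a,b}x^ay^b$ and $m(i,j)=\sum t_{a,b}a^ib^j$. The coefficient of $X^iY^j$ in $T$ is $\sum t_{a,b}\binom ai\binom bj$, and $a^\ell=a$ for $a\in\F_\ell$. Therefore $m(i,j)=0$ if $i+j<d$, or if $i+j=d$ and $i<\rho$, while $m(\rho,\mu)\neq0$. It follows that the matrix
\[\big(m(i+\rho-i',\,j+\mu-j')\big),\qquad 0\leq i,i'\leq\rho,\quad 0\leq j,j'\leq\mu,\]
is triangular with non-zero diagonal, when pairs $(i,j)$ are ordered by $i+j$ and then by $i$. It is also a sum of $\|T\|$ matrices of rank at most one. This gives the first inequality, and the second follows from $\rho\leq\mu\leq\ell-1$.
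\end{proof}

Let $N$ be the dual space of $k[X]/(X^\ell)$, with the product
\[(\phi\psi)(f)=(\phi\otimes\psi)\big(H(X,Y)f(X+Y)\big).\]
By (\ref{Hcocycle}) this is a commutative associative algebra without identity. For $s\leq n\leq d$ let $e_n\in N$ be the form which extracts the coefficient of $X^{d-n}$, and put $e_n=0$ for $n>d$. Then $e_me_n=\gamma_{m,n}e_{m+n}$, where
\begin{equation}\label{gamma}
H(X,Y)(X+Y)^{d-h}=\sum_{m+n=h}\gamma_{m,n}X^{d-m}Y^{d-n}\qquad(h\leq d).
\end{equation}
In particular $N^2\neq0$. The transpose $D$ of multiplication by $X$ is a derivation of $N$, and $De_n=e_{n+1}$.

For $m,n\geq s$ let $\nu(m,n)$ be the least value of $i+j$, with $i,j\geq0$, for which $e_{m+i}e_{n+j}\neq0$, or $\infty$ if there is none. We put $\nu_0=\nu(s,s)$ and $g=2s+\nu_0$. We will use three facts.
\begin{enumerate}[(a)]
\item If $i+j=\nu(m,n)$, then $e_{m+i}e_{n+j}\neq0$. Indeed, applying $D$ to the vanishing products of one degree lower shows that these products agree up to sign.
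\item If $\nu(m,n)\leq h\leq d-m-n$, then $e_{m+i}e_{n+j}\neq0$ for some $i+j=h$, as we see by applying powers of $D$. Hence $N^2$ is spanned by the $e_n$ with $n\geq g$, and each of $e_s,\ldots,e_d$ is a non-zero multiple of a product of elements $e_i$ with $i<g$.
\item For $h<\ell$, Leibniz's rule gives the polynomial identity
\[\sum_{i+j=h}\frac{U^iV^j}{i!\,j!}\,e_{m+i}e_{n+j}=\sum_{i+j=h}\frac{(U-V)^iV^j}{i!\,j!}\,D^j(e_{m+i}e_n),\]
so the left side is divisible by $(U-V)^{\nu(m,n)}$. Consequently
\[\sum_{i+j+j'=h}\frac{U^iV^jW^{j'}}{i!\,j!\,j'!}\,e_{m+i}e_{n+j}e_{n'+j'}\]
is divisible by $(U-V)^{\nu(m,n)}(U-W)^{\nu(m,n')}(V-W)^{\nu(n,n')}$.
\end{enumerate}

\begin{proposition}\label{graded_prop}
Suppose that $32s\leq\ell$. Then either $\nu_0\geq\ell+1-3s$, or $s=1$ and $N$ is generated by $e_1$.
\end{proposition}

\begin{proof}
Suppose first that $\nu_0\geq s$. We claim that $N^3=0$. If not, apply (c) with $m=n=n'=s$ and with $3s+h$ the least degree of a non-zero triple product. The resulting polynomial has degree at least $2\nu_0$ in $U$. So some non-zero triple product of least degree has a factor $e_{s+i}$ with $s+i\geq s+2\nu_0\geq g$. This factor is itself a product. Dropping one of the other two factors leaves a non-zero triple product of smaller degree, which proves the claim.

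Now take $m=n=s$ and $h=\ell-1-s$ in the first polynomial of (c). It is non-zero by (b), and has degree less than $s+\nu_0$ in each variable because $N^3=0$. Its quotient by $(U-V)^{\nu_0}$ has degree less than $s$ in each variable. Hence $\ell-1-s\leq\nu_0+2s-2$, which is the first alternative.

From now on we suppose that $\nu_0<s$, so that $g<3s$.

\textit{Step 1. If $m+n\leq29s$, then $\nu(m,n)<3s$.} Otherwise $e_m$ annihilates $e_n,\ldots,e_{n+3s-1}$. By (b), each $e_{n'}$ with $n\leq n'\leq d$ is a multiple of a product of elements of degree less than $3s$, and some partial product has degree in $[n,n+3s)$. So $e_m$ annihilates all these $e_{n'}$, and $\nu(m,n)=\infty$ by (a). However, the same factorisation of $e_d$ gives $e_{d-n''}e_{n''}\neq0$ for some $n''\in[n,n+3s)$. Since $d\geq32s$ we have $d-n''\geq m$, a contradiction.

\textit{Step 2. If $s\leq m,n\leq4s$, then $e_me_n\neq0$.} Fix $m$ and let $h=\nu(m,n_1)$ be the maximum of $\nu(m,n)$ over $s\leq n\leq4s$. Suppose that $h\geq1$. Put $n_2=2n_1+\nu(n_1,n_1)$. By Step 1, $h<3s$ and $n_2<11s$. By (a), $e_{n_2}$ is a multiple of $e_{n_1}e_{n_1+\nu(n_1,n_1)}$. Applying (c) to the triple $(m,n_1,n_1)$, we find that $e_{n_2}e_{m+i}=0$ for $0\leq i<2h$, and so for $0\leq i\leq h$.

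For each $n\in[s,4s]$, fact (b) shows that $e_{m+n+h}$ is a multiple of $e_{m+i}e_{n+h-i}$ for some $0\leq i\leq h$. It is therefore annihilated by $e_{n_2}$. By (a) we get $\nu(n_2,m+s+h)>3s$. As $n_2+m+s+h<19s$, this contradicts Step 1.

\textit{Step 3. We have $s=1$.} This step is modelled on Lukacs's characterisation of the gamma distribution \cite{Lukacs}. By Step 2, $\nu_0=0$ and $N$ is generated by $e_s,\ldots,e_{2s-1}$. For $s\leq n\leq4s$ we can define $\eta(n)\in k$ by $e_sDe_n=\eta(n)e_ne_{s+1}$. Leibniz's rule and Step 2 give $\eta(m+n)=\eta(m)+\eta(n)$ for $m+n\leq4s$. Thus $\eta(n+1)-\eta(n)=\eta(s+1)-\eta(s)$ for $s\leq n<2s$. Since $\eta(s)=1$ and $\eta(2s)=2$, we have $\eta(n)=n/s$ in this range.

The derivations $e_n\mapsto s\,e_se_{n+1}$ and $e_n\mapsto n\,e_{s+1}e_n$ now agree on generators, and so on all of $N$. Hence
\[n\,D(e_se_n)=(n+s)\,e_se_{n+1}\qquad(n\geq s).\]
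Suppose that $s\geq2$, so that $d>\ell$. If $n\leq\ell-s$ and $e_se_n\neq0$, the left side is non-zero, and so $e_se_{n+1}\neq0$ and $n+s\neq0$ in $k$. Starting from $n=s$ we reach a contradiction at $n=\ell-s$.
\end{proof}

The first alternative of Proposition \ref{graded_prop} is excluded by means of the dual basis.

\begin{lemma}\label{dual_lemma}
Let $T'$ be a second degenerate table, linked to $T$ by (\ref{link}). Then $\|T'\|\geq(\nu_0+2)^2$.
\end{lemma}

\begin{proof}
Let $H'$, $\rho'$ and $\mu'$ be attached to $T'$ as above. From (\ref{link}),
\[H(X+Y,Z)H'(X,Y+Z)=H'(X,Y)H(Y,Z).\]
We multiply by $X^{\ell-1-\mu'}(Y+Z)^{d-g}$. The left side becomes $H(X+Y,Z)$ times a form in $X$ and $X+Y+Z$ of degree $\rho'+\ell-1+d-g\geq\ell+d-g$. Each monomial of this form is divisible by $X^\ell$ or by $(X+Y+Z)^{d-g+1}$. The left side therefore vanishes, by (\ref{gamma}) with $h=g-1$.

The coefficient of $X^{\ell-1}$ on the right now gives $Y^{\rho'}H(Y,Z)(Y+Z)^{d-g}=0$. By (\ref{gamma}) and (a), the monomial $Y^{\ell-1-\nu_0}Z^{\ell-1}$ occurs in $H(Y,Z)(Y+Z)^{d-g}$. Hence $\mu'\geq\rho'>\nu_0$, and we conclude with Lemma \ref{weight_lemma}.
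\end{proof}

\subsection{Degenerations in Characteristic Zero}

Let $\Omega\supseteq\Qb$ be an algebraically closed field and let $\mu_\ell$ be its group of $\ell$th roots of unity. Valuations may have any rank.

\begin{theorem}\label{degeneration_theorem}
Let $r\in\Omega[G]^\times$ be sparse. Let $v$ be a valuation of $\Omega$, trivial on $\Qb$, such that $v(r(\xi))\neq0$ for some $\xi\in\mu_\ell$. Then $\ell>64$, and there is a generator $\zeta$ of $\mu_\ell$ with
\[v(r(\zeta^i))=i\,v(r(\zeta))\qquad(0\leq i<\ell).\]
\end{theorem}

\begin{proof}
Let $\bo$ be the valuation ring of $v$ and $\kappa$ its residue field. Choose a valuation ring of $\kappa$ whose residue field $k$ has characteristic $\ell$. Its inverse image $\bo'\subseteq\bo$ is a valuation ring of $\Omega$. Choose $c,c'\in\Omega$ such that $cT_r$ and $c'T_r^{-1}$ have coefficients in $\bo'$ and non-zero reductions $T,T'\in k[G^2]$.

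We have $cT_r(1,y)=c$, and $\mu_\ell$ reduces to $1$ in $k$. If $c$ were a unit of $\bo'$, then all the values $T_r(\xi,\eta)$ would be units. The map $\xi\mapsto v(r(\xi))$ would be a homomorphism from $\mu_\ell$ to a torsion-free group, and so zero. Thus $c$, and likewise $c'$, is not a unit, and $T$ and $T'$ are degenerate tables linked by (\ref{link}).

Lemma \ref{weight_lemma} gives $(s+1)\ell\leq\|T_r\|<\ell^2/32$, so $\ell>32(s+1)\geq64$. If $\nu_0\geq\ell+1-3s$, then Lemma \ref{dual_lemma} gives
\[\|T_r^{-1}\|\geq(\ell-3s)^2\geq\ell^2-6s\ell\geq\ell^2-6\|T_r\|,\]
which is impossible as $r$ is sparse. By Proposition \ref{graded_prop}, $s=1$ and $N$ is generated by $e_1$.

Let $\Lambda$ be the $\bo'$-dual of $\bo'[G]$, with product $(\phi\psi)(f)=(\phi\otimes\psi)(cT_r(x,y)f(xy))$. We filter $\Lambda\otimes k$ by the annihilators of the powers of the ideal $(X)$. The associated graded algebra is $N$. So if $\phi\in\Lambda$ lifts $e_1$, then $\phi,\phi^2,\ldots,\phi^\ell$ is a basis of $\Lambda$ by Nakayama's lemma. In particular, the algebra $\Lambda\otimes\kappa$ is generated by one element.

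Put $w(\xi)=v(c\,r(\xi))$, so that $w(\xi)+w(\eta)-w(\xi\eta)=v(cT_r(\xi,\eta))\geq0$. From $w(\xi)=w(\xi^{\ell+1})\leq(\ell+1)w(\xi)$ we get $w\geq0$. As $w$ is subadditive and not constant, $w(\xi)>0$ for $\xi\neq1$. The evaluation maps $\epsilon_\xi$, for $\xi\in\mu_\ell$, form a basis of $\Lambda\otimes\kappa$. The product $\epsilon_\xi\epsilon_\eta$ is a non-zero multiple of $\epsilon_{\xi\eta}$ if $w(\xi\eta)=w(\xi)+w(\eta)$, and is zero otherwise. The $\epsilon_\xi$ with $w(\xi)>0$ therefore span a nilpotent ideal $\fn$. The algebra is $\fn$ if $w(1)>0$, and is $\fn$ with an identity adjoined if $w(1)=0$.

In both cases $\fn/\fn^2$ has dimension one, so $\fn$ is generated by some $\epsilon_\zeta$, necessarily with $\zeta\neq1$. Hence $w(\zeta^i)=iw(\zeta)$ for $1\leq i\leq\dim\fn$. Now $v(r(\xi))=w(\xi)-w(1)$. If $w(1)=0$ this proves the result. Otherwise $w(1)=\ell w(\zeta)$, so $v(r(\zeta^{-i}))=-iw(\zeta)$ for $0\leq i<\ell$, and we replace $\zeta$ by $\zeta^{-1}$.
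\end{proof}

\section{Sparse Resolvends}\label{sparse}

We now pass from the degeneration of a sparse element to the element itself. This needs two lemmas about polynomials of degree less than $\ell$ which vanish on most of $\mu_\ell^2$.

\subsection{Polynomials on $\mu_\ell^2$}

In this subsection $\ell>64$ and $m=\lfloor\ell/16\rfloor$. We fix $S\subseteq\mu_\ell^2$ with $|S|<\ell^2/32$. In the $(A,B)$-plane consider the three pencils of lines $A=\xi$, $B=\xi$ and $A=\xi B$, where $\xi\in\mu_\ell$. In each pencil at most $m$ lines contain more than $\ell/2$ points of $S$. We choose exactly $m$ lines from each pencil, including all of these. Let $Q(A,B)$ be the product of their equations, and let $P(A)$ be the factor of $Q$ coming from the first pencil.

\begin{lemma}\label{lines_lemma}
Let $\Phi\in\Qb[A,B]$ have total degree less than $\ell$. If $Q\Phi$ vanishes on $\mu_\ell^2\setminus S$, then it vanishes on $\mu_\ell^2$.
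\end{lemma}

\begin{proof}
Suppose not. By counting coefficients, some non-zero polynomial of degree at most $\ell/4$ vanishes on $S$. Let $U$ be a non-zero polynomial of least degree such that $UQ\Phi$ vanishes on $\mu_\ell^2$. Write $U=U_1U_2$ with $U_1$ irreducible of degree $d$, so that $1\leq d\leq\ell/4$. On $\mu_\ell^2$ the function $\psi=AB\,U_2Q\Phi$ has a non-empty support $S'\subseteq S$, which lies on the curve $\Gamma:U_1=0$. Put
\[M=\ell-2-3m-\deg U_2\geq\tfrac9{16}\ell+d-2 .\]
If $\deg f\leq M$, then every monomial of $\psi f$ is divisible by $AB$ and has degree less than $2\ell$, so the sum of $\psi f$ over $\mu_\ell^2$ is zero. We obtain a contradiction by showing that every function on $S'$ is given by a polynomial of degree at most $M$.

We use the squaring argument of Beukers and Smyth \cite{BS}. Let $\omega$ be an automorphism of $\Qb$ which squares the elements of $\mu_\ell$. Then $U_1^\omega(A^2,B^2)$ vanishes on $S'$. If this polynomial is not divisible by $U_1$, then $S'$ lies in a complete intersection of curves of degrees $d$ and $2d$. By the Koszul resolution, such a scheme imposes independent conditions on polynomials of degree $3d-2$. Since $3d-2\leq M$, we are done in this case.

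Otherwise squaring maps $\Gamma$ into $\omega(\Gamma)$. On iterating we find $n\geq2$ such that $(A,B)\mapsto(A^n,B^n)$ maps $\Gamma$ to itself. The induced map on the smooth projective model has degree $n$. The set $\Sigma$ of zeros and poles of $A$ and $B$ is its own inverse image, so the map is totally ramified on $\Sigma$. The Riemann--Hurwitz formula gives $|\Sigma|\leq2-2\,\mathrm{genus}(\Gamma)$. Hence the genus is $0$, $|\Sigma|=2$, and $\Gamma$ is parametrised by $(A_0t^a,B_0t^b)$ with $a$ and $b$ coprime. We may take $(A_0,B_0)\in S'$, and then the points of $S'$ correspond to distinct values $t\in\mu_\ell$. The degree $d$ is the diameter of $\{0,a,b\}$. Polynomials of degree at most $M$ restrict to the span of the $t^h$, where $h$ runs over the sums of $M$ elements of $\{0,a,b\}$.

If $d=1$, then $\Gamma$ is a line in one of our pencils on which $Q$ does not vanish identically. So $|S'|\leq\ell/2\leq M+1$, and $M+1$ consecutive powers of $t$ suffice.

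If $d\geq2$, we translate $\{0,a,b\}$ to $\{0,a',d\}$, with $0<a'<d$ and $a'$ prime to $d$. Every integer between $(d-1)^2$ and $d(M-d+1)$ has the form $ia'+jd$ with $0\leq i<d$ and $0\leq j\leq M-d+1$. This gives $d(M-2d+3)\geq d(\frac9{16}\ell-d+1)$ consecutive exponents. For $2\leq d\leq\ell/4$ this number is at least $\ell$, so we obtain all functions on $\mu_\ell$.
\end{proof}

Let $R$ be a $\Qb$-algebra and let $u(0),\ldots,u(\ell-1)\in R^\times$. With $0\leq i,j<\ell$ we define
\[\Phi_0=\sum_{i+j<\ell}\frac{u(i)u(j)}{u(i+j)}A^iB^j,\qquad
\Phi_1=\sum_{i+j\geq\ell}\frac{u(i)u(j)}{u(i+j-\ell)}A^iB^j .\]
We say that a polynomial $\sum p_hA^h$ \emph{annihilates} a sequence $z:\Z\to R$ if $\sum_hp_hz(i-h)=0$ for all $i$.

\begin{lemma}\label{recurrence_lemma}
Suppose that $Q\Phi_0$ vanishes on $\mu_\ell^2$. Then
\begin{enumerate}
\item $u$ extends to a map $\tilde u:\Z\to R^\times$ such that $P$ annihilates $i\mapsto\tilde u(i)/\tilde u(i+j)$ for every $j\in\Z$;
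\item $\tilde u(i+\ell)=\gamma\tilde u(i)$ for some $\gamma\in R^\times$ and all $i$, and $Q\Phi_1$ vanishes on $\mu_\ell^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Part 1.} We homogenise. With $u_1=u_2=u$ and $u_3(n)=1/u(\ell-1-n)$ we have
\[\Phi_0=\sum_{i+j+n=\ell-1}u_1(i)u_2(j)u_3(n)A_1^iA_2^jA_3^n,\qquad Q=P_{12}P_{13}P_{23},\]
where $P_{ab}=P_{ba}$ is a form of degree $m$ dividing $A_a^\ell-A_b^\ell$. The hypothesis says that $Q\Phi_0$ vanishes on $\mu_\ell^3$, and treats the three indices alike.

Set $A_3=1$. By division, $Q\Phi_0=(A_1^\ell-1)U+(A_2^\ell-1)V$ with $U$ and $V$ of degree less than $3m$. So $Q\Phi_0$ has no terms with degree in $[3m,\ell-1]$. Since $P_{12}$ is homogeneous and not a zero divisor,
\begin{equation}\label{gap}
P_{13}P_{23}\Phi_0\big|_{A_3=1}\ \text{ has no terms with degree in }[2m,\ \ell-1-m].
\end{equation}
Dividing by the power series $P_{23}(A_2,1)$, we see that $P_{13}\Phi_0$ has no term $A_1^iA_2^j$ with $i\geq2m$ and $i+j\leq\ell-1-m$. We cancel the unit $u_2(j)$ from this coefficient. The same argument applies to any ordering of the indices. So for $a\neq b$, writing $P_{ab}=\sum_hp_hA_a^hA_b^{m-h}$, we obtain
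\begin{equation}\label{hankel}
\sum_{h=0}^mp_h\,u_a(i+m-h)\,u_b(n+h)=0\qquad(i,n\geq m,\ \ i+n\leq\ell-1-m).
\end{equation}

Taking $n=m$ shows that on $[m,\ell-1-m]$ each $u_a$ satisfies a linear recurrence of order $m$ whose extreme coefficients are units. We use it to extend this part of $u_a$ to a sequence $\tilde u_a$ on $\Z$, choosing $\tilde u_1=\tilde u_2=\tilde u$. The left side of (\ref{hankel}), formed with the extended sequences, satisfies such a recurrence in $i$ and another in $n$. It vanishes for $m\leq i,n<2m$, and so for all $i$ and $n$. In other words, $\sum p_hA^h$ annihilates $i\mapsto\tilde u_a(i)\tilde u_b(n-i)$ for every $n$.

In particular $P$ annihilates $z(i)=\tilde u_1(i)\tilde u_3(\ell-1-i)$, which equals $1$ on $[m,\ell-1-m]$. Then $z(i+1)-z(i)$ is annihilated by $P$ and has $m$ consecutive zeros, so $z=1$ everywhere. Thus $\tilde u$ takes unit values and has the required annihilation property. It remains to prove that $u_1=\tilde u_1$ and $u_3=\tilde u_3$ on $[0,m)$, the second of which says that $u=\tilde u$ on $[\ell-m,\ell)$.

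We treat $y=u_1$ first and $y=u_3$ second. Let $(A_1,A_2,A_3)$ be $(X,Y,1)$ in the first case and $(1,Y,X)$ in the second. In both cases
\[\Phi_0=\sum_{i+j<\ell}\frac{y(i)u(j)}{y(i+j)}X^iY^j .\]
By (\ref{gap}) or its analogue, there are polynomials $P_1(X)$ and $P_2(Y)$ over $\Qb$, of degree $m$, such that $P_1P_2\Phi_0$ has no terms with degree in $[2m,\ell-1-m]$. They annihilate $\tilde y(i)/\tilde y(i+j)$ as a sequence in $i$, and $\tilde u(j)/\tilde y(i+j)$ as a sequence in $j$, respectively.

Put $y'=y-\tilde y$ and $u'=u-\tilde u$ on $[0,\ell-1-m]$, and extend them by zero. Suppose that $y'\neq0$, and let $h<m$ be maximal with $y'(h)\neq0$. Then $u'(j)=0$ for $j>h$, since $u'=y'$ in the first case and $u'=0$ in the second. For $i+j\leq\ell-1-m$ we have
\[\frac{y(i)u(j)}{y(i+j)}=\frac{\tilde y(i)\tilde u(j)+y'(i)\tilde u(j)+\tilde y(i)u'(j)}{\tilde y(i+j)}+\pi(i,j),\]
where
\[\pi(i,j)=\frac{y'(i)u'(j)}{\tilde y(i+j)}-\frac{y(i)u(j)\,y'(i+j)}{y(i+j)\,\tilde y(i+j)} .\]
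By the annihilation properties, $P_1P_2$ times the generating series of the fraction with three terms is a polynomial of degree less than $2m+h$. On the other hand, $\pi(i,j)=0$ for $i+j>2h$, while
\[\pi(h,0)=-y'(h)\tilde u(0)/\tilde y(h)\neq0 .\]
So $P_1P_2\sum\pi(i,j)X^iY^j$ has degree between $2m+h$ and $2m+2h$. As $4m\leq\ell-1-m$, its terms of top degree occur in $P_1P_2\Phi_0$ in the forbidden range. Hence $y'=0$.

\textit{Part 2.} Since $P$ divides $A^\ell-1$, the sequences $\tilde u(i)/\tilde u(i+j)$ have period $\ell$. The case $j=1$ gives $\gamma$. We then have
\[\Phi_0+\gamma^{-1}\Phi_1=\sum_{j=0}^{\ell-1}\tilde u(j)B^j\sum_{i=0}^{\ell-1}\frac{\tilde u(i)}{\tilde u(i+j)}A^i .\]
By Part 1, the product of each inner sum with $P(A)$ vanishes on $\mu_\ell$. Since $P$ divides $Q$, the result follows.
\end{proof}

\subsection{The Classification}

\begin{theorem}\label{classification_theorem}
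For each odd prime $\ell$ there are a non-zero $f\in\Z[X]$ and an integer $p_\ell\geq\ell$ with the following property. Let $k$ be an algebraically closed field of characteristic zero or greater than $p_\ell$, and let $r\in k[G]^\times$ be sparse. Then there is a primitive $\ell$th root of unity $\zeta\in k$ such that $r(\zeta^i)/r(\zeta)^i$ is a root of $f$ for all $0\leq i<\ell$.
\end{theorem}

\begin{proof}
For fixed $\ell$ and $f$ the property is a first-order statement about $k$. By the Lefschetz principle it is enough to prove it for $k=\Qb$. The sparse elements form a closed subvariety of the unit group of $\Qb[G]$, since there are finitely many possible supports for $T_r$ and $T_r^{-1}$. Let $r\in\Omega[G]^\times$ be a generic point of one of its finitely many irreducible components. It suffices to find $\zeta$ such that all the $r(\zeta^i)/r(\zeta)^i$ lie in $\Qb$, for they are then constant on the component. Recall that an element of $\Omega$ is transcendental if and only if it is non-zero and has positive value for some valuation trivial on $\Qb$.

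We may assume that some $r(\xi)$ is transcendental. By Theorem \ref{degeneration_theorem}, $\ell>64$ and the product $\prod_\xi r(\xi)$ has non-zero value for some such valuation. This product is therefore transcendental, and we choose a valuation $v$, trivial on $\Qb$, for which its value is positive. Let $\bo$ be the valuation ring. Applying Theorem \ref{degeneration_theorem} to $v$, we find $\zeta$ such that
\[r(\zeta^i)=u(i)\theta^i\quad(0\leq i<\ell),\qquad\theta=r(\zeta),\quad v(\theta)>0,\quad u(i)\in\bo^\times .\]
With $\tau=\theta^\ell$ we have
\[\Phi_0+\tau\Phi_1=\sum_{0\leq i,j<\ell}T_r(\zeta^i,\zeta^j)A^iB^j .\]
By Fourier inversion, the values of this polynomial on $\mu_\ell^2$ are $\ell^2$ times the coefficients of $T_r$. Its support $S$ thus has fewer than $\ell^2/32$ points, and we choose $Q$ and $P$ accordingly.

Let $\fa$ be the ideal of $\bo$ generated by the values of $Q\Phi_0$ on $\mu_\ell^2$. By Lemma \ref{recurrence_lemma} with $R=\bo/\fa$, the values of $Q\Phi_1$ also lie in $\fa$. Outside $S$ we have $\Phi_0=-\tau\Phi_1$, so there the values of $Q\Phi_0$ lie in $\tau\fa$. We now apply Lemma \ref{lines_lemma} to the image of $\Phi_0$ under each $\Qb$-linear map $\bo/\tau\fa\to\Qb$. This shows that all the values of $Q\Phi_0$ lie in $\tau\fa$. Hence $\fa=\tau\fa$, and $\fa=0$ by Nakayama's lemma.

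We may therefore apply Lemma \ref{recurrence_lemma} with $R=\Omega$. Fix an $\ell$th root of $\gamma$. The sequence $z(i)=\tilde u(i)\gamma^{-i/\ell}$ has period $\ell$, so we can write $z(i)=\sum a_\xi\xi^i$ and $1/z(i)=\sum b_\eta\eta^i$, with $\xi,\eta\in\mu_\ell$. As $P$ annihilates $z(i)/z(i+j)$ for every $j$, we have $a_\xi b_\eta P(\xi^{-1}\eta^{-1})=0$ for all $\xi$ and $\eta$. Each of the two sums therefore has at most $m$ non-zero terms.

Finally, let $v'$ be any valuation of $\Omega$ trivial on $\Qb$, and put $a=\min v'(a_\xi)$ and $b=\min v'(b_\eta)$. Then $a\leq v'(z(i))\leq-b$ for all $i$. Chebotarev's theorem states that every minor of the matrix $(\zeta^{ij})_{0\leq i,j<\ell}$ is non-zero in characteristic zero (see \cite{Tao}). Applied in the residue field of $v'$, it shows that each of the two inequalities is strict for fewer than $m$ classes $i$ modulo $\ell$. Hence $a=-b$, and $v'(z(i))=v'(z(0))=0$ for all $i$. So the $z(i)$ are algebraic, and so are the $u(i)=z(i)/z(1)^i$.
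\end{proof}

We increase $p_\ell$, if necessary, so that it exceeds the absolute value of the leading coefficient of $f$, and we put $f_\ell(X)=f(X)f(X^\ell)$. We may assume that $f(1)=0$.

\begin{theorem}\label{field_theorem}
Let $E$ be a field of characteristic zero or greater than $p_\ell$, and let $E'$ be the splitting field of $f_\ell$ over $E$. Let $F/E$ be cyclic of degree $\ell$ with $F\not\subseteq E'$. Suppose that $\alpha$ is a normal basis generator for $F/E$ with $32\,C(\alpha)+C(\alpha^*)<\ell^2$. Then
\begin{enumerate}
\item $\alpha$ is not self-dual;
\item $E$ contains the $\ell$th roots of unity and $\alpha=c\sum_{i=0}^{\ell-1}u_i\theta^i$, where $c\in E$, $\theta$ is a Kummer generator of $F/E$, and the $u_i\in E$ are roots of $f$.
\end{enumerate}
In particular, every self-dual normal basis of $F/E$ has complexity at least $\ell^2/33$.
\end{theorem}

\begin{proof}
By Lemma \ref{resolvend_lemma} the resolvend $r$ of $\alpha/Tr_{F/E}(\alpha)$ is sparse. Theorem \ref{classification_theorem} gives $r(\zeta^i)=u_i\theta^i$ for $0\leq i<\ell$, with $\theta=r(\zeta)$ and $f(u_i)=0$. Thus $\alpha=c\sum u_i\theta^i$ with $c=Tr_{F/E}(\alpha)/\ell$. The field $E'$ contains $\zeta$, the roots of $f$ and all their $\ell$th roots. Since $\alpha\notin E'$ we have $\theta\notin E'$. Consequently $\theta^\ell$ does not lie in the group $\Delta$ generated by the non-zero roots of $f$.

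\textit{Part 1.} If $\alpha$ were self-dual, then $Tr_{F/E}(\alpha)=\pm1$ and $1=r(\zeta)r(\zeta^{-1})=u_{\ell-1}\theta^\ell$. This would put $\theta^\ell$ in $\Delta$.

\textit{Part 2.} Suppose that $\zeta\notin E$. As $[E(\zeta):E]$ is prime to $\ell$, some automorphism of $F(\zeta)/F$ sends $\zeta$ to $\zeta^a$ with $2\leq a<\ell$. It fixes the coefficients of $r$, so $r(\zeta^{ai})/r(\zeta^a)^i$ is a root of $f$ for $0\leq i<\ell$. Choose $i$ with $\ell<ai<2\ell$. This root is then $u_{ai-\ell}\,u_a^{-i}\,\theta^{-\ell}$, and again $\theta^\ell\in\Delta$. Hence $\zeta\in E$. Finally $\sigma(\theta)=\zeta^{-1}\theta$, so $\theta$ is a Kummer generator, and $\sigma$ fixes each $u_i$.
\end{proof}

\section{Finite Fields}\label{finite}

To apply Theorem \ref{field_theorem} to $\F_{q^\ell}/\F_q$ we only have to control the splitting field of $f_\ell$.

\begin{theorem}\label{finite_theorem}
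Let $\ell$ be an odd prime and let $q$ be a power of a prime $p>p_\ell$. Suppose that the splitting field of $f_\ell$ over $\F_q$ has degree prime to $\ell$.
\begin{enumerate}
\item Every self-dual normal basis of $\F_{q^\ell}/\F_q$ has complexity at least $\ell^2/33$.
\item If $q\not\equiv1\bmod\ell$, then every normal basis generator $\alpha$ of $\F_{q^\ell}/\F_q$ satisfies $32\,C(\alpha)+C(\alpha^*)\geq\ell^2$.
\end{enumerate}
The hypotheses of both parts hold for a set of primes $q$ of positive density. Moreover, there is an integer $e$, depending only on $\ell$, such that the hypothesis on the splitting field holds for $q=p^j$ whenever $p>p_\ell$ and $\ell^e$ divides $j$.
\end{theorem}

\begin{proof}
Both parts follow from Theorem \ref{field_theorem}. The splitting field $M$ of $f_\ell$ over $\Q$ contains $\mu_\ell$. By Chebotarev's density theorem, the primes $q$ whose Frobenius class in $\mathrm{Gal}(M/\Q)$ is that of complex conjugation have positive density. For all large such $q$ we have $q\equiv-1\bmod\ell$, and $f_\ell$ splits over $\F_{q^2}$. For the last assertion we take $\ell^e$ to be the exact power of $\ell$ dividing $(\deg f_\ell)!$.
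\end{proof}

\begin{remark}
\begin{enumerate}
\item The order of the bound is optimal, since $C(\alpha)\leq\ell^2$. We have not tried to optimise the constant.
\item Conditions on $p$ and $q$ are needed. If $p=\ell$ there is a self-dual normal basis of complexity at most $3\ell-2$. If $q\equiv1\bmod\ell$ and $\theta$ is a Kummer generator, then $\sum_{i<\ell}\theta^i$ has complexity at most $3\ell-2$, and so does its dual, which is a multiple of $\sum_{i<\ell}\theta^{-i}$. See \cite{BGM} for both families.
\item If $\ell$ divides $n$, both inequalities also hold for $\F_{q^n}/\F_q$. Indeed, taking the trace to $\F_{q^\ell}$ replaces $r$, $T_r$ and $T_r^{-1}$ by their images under a quotient map of groups. This preserves self-duality and cannot increase the number of non-zero coefficients.
\end{enumerate}
\end{remark}

\section{Local Fields}\label{local}

We finish with fields of characteristic zero, where Theorem \ref{field_theorem} applies without any condition on the base field.

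\begin{theorem}
Let $\ell$ be an odd prime.
\begin{enumerate}
\item A field of characteristic zero has only finitely many cyclic extensions of degree $\ell$ which admit a self-dual normal basis of complexity less than $\ell^2/33$. Their number is bounded in terms of $\ell$ alone.
\item Let $p$ be sufficiently large in terms of $\ell$, let $K$ be a finite extension of $\Q_p$, and let $L/K$ be a ramified cyclic extension of degree $\ell$. Then every self-dual normal basis of $L/K$ has complexity at least $\ell^2/33$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{field_theorem}, an extension with a self-dual normal basis of complexity less than $\ell^2/33$ lies in the splitting field of $f_\ell$. This proves Part 1. If $p$ is unramified in the splitting field of $f_\ell$ over $\Q$, then the splitting field over $K$ is unramified and cannot contain $L$. This proves Part 2.
\end{proof}

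\begin{remark}
Part 2 applies to all self-dual integral normal bases of the square root of the inverse different of $L/K$, including those constructed in \cite{Pickett}. For these extensions, Pickett's bases are therefore within a factor of $33$ of the least complexity of any self-dual normal basis.
\end{remark}

\end{document}
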